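# The Size of Faithful Discretizations of Verbose Directional Transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The verbose persistent homology, Betti, and Euler characteristic transforms describe a shape by one topological descriptor per direction. For a simplicial complex in general position in $\mathbb R^d$ with $n$ simplices and dimension $\kappa<d$, it is known that $O(n2^\kappa+d)$ directions determine the complex. We show that $d+1+5n2^{\sqrt{\log_2 n}}$ directions suffice, whatever $\kappa$ is. For every fixed $\kappa\ge1$, we prove that the worst-case number of directions is
$$\Theta\left(d+\frac nd+\frac{n^{\kappa/(\kappa+1)}}{\log n}\right)$$
over the whole range of $n$ and $d$. When $\kappa$ is unrestricted, the same formula holds up to a factor of $n^{o(1)}$. We also show that the hypothesis $\kappa<d$ cannot be dropped.

## 1 Introduction

A directional transform filters a shape by height in every direction and records a topological descriptor of each filtration. Turner, Mukherjee, and Boyer [1] introduced the persistent homology and Euler characteristic transforms, which are now known to determine embedded shapes in every dimension [2, 3]. A computation can use only finitely many directions, so one would like a small set of directions that is still *faithful*. For the usual, concise descriptors, the bounds of Curry, Mukherjee, and Turner [3] depend on how flat the shape is. *Verbose* descriptors also record instantaneous events, and they admit purely combinatorial bounds.

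Belton et al. [4] obtained the first such bounds, for graphs. Fasy, Micka, Millman, Schenfisch, and Williams [5] improved them to $O(d+n_1\log n_0)$ for graphs in $\mathbb R^d$ with $n_0$ vertices and $n_1$ edges. For complexes with $n$ simplices and dimension $\kappa<d$, the same authors [6] construct faithful sets of size $O(n2^\kappa+d)$. To our knowledge, this is the best general bound. Because $2^\kappa$ can be of order $n$, it is quadratic in $n$ in the worst case. Ophelders and Schenfisch [7] reconstruct complexes from higher-dimensional indegree queries, which can be answered using the inclusion-exclusion method of [6]. In the other direction, $\Omega(n_0)$ directions can be necessary in the plane [8, Section 6]; see also [9].

In this paper, we improve both the upper and the lower bounds. Our first main result, Theorem 6, replaces $n2^\kappa$ by $n^{1+o(1)}$. Roughly speaking, we project the complex to $\mathbb R^1,\mathbb R^2,\dots$ and recover one skeleton from each projection. In low dimensions, inclusion-exclusion is cheap. In high dimensions, few simplices can be added to the known skeleton, and interpolation identifies them. Our second main result, Theorem 7, gives the exact order of the worst-case size for each fixed $\kappa$. Here we use a single direction to test many simplices, and we prove matching lower bounds.

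## 2 Background Definitions

Homology has field coefficients, and logarithms have base two.

### 2.1 Directional Transforms

**Simplices and Simplicial Complexes.** We identify a simplex with its nonempty vertex set. As in [6], a finite complex $K$ is *GP-immersed* in $\mathbb R^d$ if every set of at most $d+1$ of its vertices is affinely independent. All complexes below are nonempty and GP-immersed. We write $K_0$ for the vertex set and $n_j$ for the number of $j$-simplices. A *missing $j$-simplex* is a set of $j+1$ vertices that is not in $K$, although all of its proper faces are. We denote their number by $\mu_j$.

**Verbose Descriptors.** The height of $\sigma$ in direction $s\in\mathbb S^{d-1}$ is $\max_{v\in\sigma}s\cdot v$. Insert the simplices one at a time by non-decreasing height, with faces first. The *verbose persistence diagram* (VPD) lists the heights of all resulting birth-death pairs, including those on the diagonal. It does not depend on how ties are broken [6, Appendix B]. At each height, the *verbose Betti function* counts the positive and the negative simplices of each dimension inserted so far. The *verbose Euler characteristic function* counts the even- and the odd-dimensional ones. The VPD determines both of these functions.

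**Definition 1 (Faithful Sets).** Fix one of these three descriptor types. A set $S$ of directions is *faithful* for $K$ if every complex $L\ne K$ in $\mathbb R^d$ has a different descriptor from $K$ in some direction of $S$.

No restriction is placed on the size or dimension of $L$. Our upper bounds use only information common to all three types.

**Definition 2 (Matching and Confirming).** We say that $L$ *matches* $K$ on $S$ if, for all $s\in S$ and $c\in\mathbb R$, the two complexes have equally many simplices of height at most $c$ in direction $s$. The set $S$ *confirms* $\sigma\in K$ if every complex with vertex set $K_0$ that matches $K$ on $S$ contains $\sigma$.

If only $K$ matches $K$ on $S$, then $S$ is faithful for all three types.

### 2.2 Tools for Counting Simplices

Write $P=K_0$. The three lemmas here are versions of the vertex, tilting, and indegree arguments of [4, 6].

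**Lemma 3 (Vertex Reconstruction).** *There are $d+1$ directions such that every $L$ matching $K$ on them has $L_0=P$ and $|L|=|K|$.*

*Proof.* The simplex count jumps exactly at the heights of vertices. Matching in the $d$ coordinate directions therefore confines $L_0$ to a finite grid containing $P$. Add one direction whose height function is injective on this grid. Taking $c$ large gives $|L|=|K|$. ∎

After including these directions, it suffices to show that $K\subseteq L$. We say that $s$ *sees* $A\subseteq P$ if $A=\{v\in P:s\cdot v\le c\}$ for some $c$. Every direction sufficiently close to $s$ then sees $A$ as well.

**Lemma 4 (Tilt).** *Suppose that the hyperplane $s\cdot x=c$ meets a finite point set in an affinely independent set $U$, and let $B$ be the set of points below it. For every ordering of $U$, some direction arbitrarily close to $s$ sees $B\cup T$ for all initial segments $T$ of $U$.*

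*Proof.* By affine independence, there is a vector $z$ with $z\cdot u$ strictly increasing along $U$. Normalize $s+\varepsilon z$ for small $\varepsilon>0$. ∎

For $A\subseteq P$, let $X_\sigma(A)$ be $1$ if $\sigma\subseteq A$ and $0$ otherwise. For a complex $L$ on $P$, let $F_L=\sum_{\sigma\in L}X_\sigma$. If $L$ matches $K$ on $S$, then $F_L=F_K$ on every set seen by $S$. For a function $f$ on subsets of $P$ and disjoint $\rho,B\subseteq P$, define
$$\Delta_\rho f(B)=\sum_{T\subseteq\rho}(-1)^{|\rho\setminus T|}f(B\cup T).$$

**Lemma 5 (Coface Count).** *We have $\Delta_\rho X_\sigma(B)=1$ if $\rho\subseteq\sigma\subseteq\rho\cup B$, and $\Delta_\rho X_\sigma(B)=0$ otherwise. Hence, $\Delta_\rho F_L(B)$ is positive if $\rho\in L$ and zero if $\rho\notin L$.*

*Proof.* If $\sigma\not\subseteq\rho\cup B$, every term vanishes. Otherwise, we sum alternating signs over $\sigma\cap\rho\subseteq T\subseteq\rho$. This sum is one if $\rho\subseteq\sigma$ and zero if not. ∎

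In particular, directions that see $B\cup T$ for all $T\subseteq\rho$ confirm a simplex $\rho\in K$.

## 3 Small Faithful Discretizations

We can now state our two main theorems.

**Theorem 6 (Near-Linear Faithful Discretization).** *Let $K$ be a complex in $\mathbb R^d$ with $n$ simplices and dimension $\kappa<d$. Then some set of at most*
$$d+1+2n+\sum_{j=1}^{\kappa}\min\{2^jn_j,\ 2\mu_j\}\ \le\ d+1+5n\,2^{\sqrt{\log n}}$$
*directions is faithful for $K$, for all three descriptor types.*

For example, a flag complex has $\mu_j=0$ for $j\ge2$, so $d+1+4n$ directions suffice for it.

Fix any of the three descriptor types. For $n\ge2$ and $1\le\kappa<d$, let $\Gamma(n,d,\kappa)$ be the least integer such that every complex in $\mathbb R^d$ with at most $n$ simplices and dimension at most $\kappa$ has a faithful set of that size. Put
$$\Phi=d+\frac nd+\frac{n^{\kappa/(\kappa+1)}}{\log n}.$$

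**Theorem 7 (Worst-Case Size).**

1. *We have $\Gamma(n,d,\kappa)=\Theta(\Phi)$, with constants depending only on $\kappa$.*
2. *For an absolute constant $C$, we have $2^{-C\sqrt{\log n}}\,\Phi\le\Gamma(n,d,\kappa)\le2^{C\sqrt{\log n}}\,\Phi$.*

For graphs, the answer simplifies to $\Theta(d+n/d)$. For $\kappa\ge2$, each of the three terms dominates in some range.

## 4 Projection-Based Proof of Theorem 6

Let $\pi_k$ be the projection onto the first $k$ coordinates, and regard $\mathbb R^k$ as a subspace of $\mathbb R^d$. Choose orthonormal coordinates so that, for every $k\le d$, the map $\pi_k$ sends any $k+1$ or fewer points of $P$ to affinely independent points. A generic choice works, because $P$ is in general position.

Let $\mathcal H_k$ be the family of subsets of $P$ seen by directions in $\mathbb R^k$. Let $\mathcal H_k^+$ and $\mathcal H_k^-$ be the subfamilies seen by such directions with $s_k>0$ and $s_k<0$, respectively. Perturbing $s_k$ shows that
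$$\mathcal H_k=\mathcal H_k^+\cup\mathcal H_k^-\qquad\text{and}\qquad\mathcal H_{k-1}\subseteq\mathcal H_k^+\cap\mathcal H_k^-.$$

If $\rho\subseteq P$ has $k$ points, then $\pi_k\rho$ spans a hyperplane of $\mathbb R^k$. This hyperplane contains no other point of $\pi_kP$ and is not parallel to the $k$th axis. Let $B_\rho^+$ and $B_\rho^-$ consist of the vertices that project below it and above it, respectively. We call the sets $B_\rho^\pm\cup T$, for $T\subseteq\rho$, the *$\pm$-test sets* of $\rho$. They lie in $\mathcal H_k^\pm$ by Lemma 4.

A complex $L$ *agrees with $K$ to level $k$* if $L_0=P$ and $F_L=F_K$ on $\mathcal H_k$. At level zero, we require only $L_0=P$. By Lemma 5, agreement to level $k$ implies that $K$ and $L$ have the same simplices with at most $k$ vertices.

### 4.1 Interpolation

The function $F_L$ mixes simplices of all dimensions. The next lemma lets us express the unknown high-dimensional ones through their faces. It is a form of the Varchenko–Gel'fand relations [11].

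**Lemma 8 (Degree Reduction).** *Fix a sign. On $\mathcal H_k^\pm$, each $X_\sigma$ is a linear combination of the functions $X_\tau$ with $\tau\subseteq\sigma$ and $1\le|\tau|\le k$.*

*Proof.* Suppose that $R\subseteq\sigma$ has $k+1$ points. Choose numbers $a_v$, for $v\in R$, not all zero, with $\sum a_v=0$ and $\sum a_v\pi_{k-1}v=0$. For $s\in\mathbb R^k$ and $c\in\mathbb R$,
$$\sum_{v\in R}a_v(s\cdot v-c)=s_k\sum_{v\in R}a_vv_k.$$
Negating $a$ if necessary, we may assume that this is nonnegative whenever $s_k$ has the fixed sign.

Let $R^+=\{v:a_v>0\}$, which is nonempty. No $A\in\mathcal H_k^\pm$ has $A\cap R=R^+$, since every term on the left would then be nonpositive and at least one would be negative. Thus,
$$X_{R^+}\prod_{v\in R\setminus R^+}(1-X_{\{v\}})=0\quad\text{on }\mathcal H_k^\pm.$$
Multiplying by $X_{\sigma\setminus R}$ and expanding expresses $X_\sigma$ through proper faces of $\sigma$. The claim follows by induction on $|\sigma|$. ∎

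**Lemma 9 (Interpolation).** *Let $1\le k\le d$, and let $\mathcal C$ be a family of $k$-subsets of $P$ containing all $k$-vertex simplices of $K$. There is a set $S$ of at most $2|\mathcal C|$ directions with the following property. If $L$ agrees with $K$ to level $k-1$, has all its $k$-vertex simplices in $\mathcal C$, and matches $K$ on $S$, then $L$ agrees with $K$ to level $k$.*

*Proof.* Fix a sign, and use only test sets of that sign. Let $\mathcal D$ consist of the simplices of $K$ with fewer than $k$ vertices. Let $W$ be the space of combinations $g=\sum_{\tau\in\mathcal C\cup\mathcal D}g_\tau X_\tau$ that vanish on all test sets of members of $\mathcal D$.

Suppose that $g\in W$ is nonzero, and let $\tau$ be inclusion-maximal with $g_\tau\ne0$. Lemma 5 gives $\Delta_\tau g(B_\tau^\pm)=g_\tau$. So $g$ is nonzero on a test set of $\tau$, and therefore $\tau\in\mathcal C$. This shows two things. First, $g\mapsto(g_\tau)_{\tau\in\mathcal C}$ is injective on $W$, so $\dim W\le|\mathcal C|$. Second, evaluations at the test sets of members of $\mathcal C$ span the dual of $W$. Choose a basis among these evaluations, and add to $S$ one direction that sees each chosen set.

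By Lemma 8, $F_L-F_K$ coincides on $\mathcal H_k^\pm$ with a combination $g$ supported on $\mathcal C\cup\mathcal D$. Agreement to level $k-1$ gives $g\in W$, and matching on $S$ then gives $g=0$. Doing this for both signs proves the lemma. ∎

### 4.2 Excluding Extra Simplices

When there are many missing simplices, we rule them all out with a single identity. Its proof rotates a hyperplane around a face, as in [5, 7]. For a $k$-set $\rho\subseteq P$, let $\operatorname{vol}(\rho)>0$ be the $(k-1)$-volume of the convex hull of $\pi_{k-1}\rho$.

**Lemma 10 (Volume Identity).** *Let $2\le k\le d$, and suppose that $f$ vanishes on $\mathcal H_{k-1}$. Put $c_\rho=\Delta_\rho f(B_\rho^+)$. Then $\sum_\rho\operatorname{vol}(\rho)\,c_\rho=0$, where $\rho$ ranges over all $k$-subsets of $P$.*

*Proof.* Fix a $(k-1)$-set $\tau\subseteq P$ and an ordering of it. Let $\alpha_\tau(x)$ be the signed volume of the simplex spanned by $\pi_{k-1}\tau$ and $\pi_{k-1}x$. Let $\beta(x)$ be $x_k$ minus an affine function of $\pi_{k-1}x$, chosen so that $\beta$ vanishes on $\tau$. Define
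$$B(\theta)=\{u\in P\setminus\tau:\beta(u)<\theta\,\alpha_\tau(u)\}.$$

As $\theta$ increases, $u$ enters this set if $\alpha_\tau(u)>0$ and leaves it if $\alpha_\tau(u)<0$. This happens at $\theta_u=\beta(u)/\alpha_\tau(u)$. These values are distinct by general position, and $B(\theta_u)=B^+_{\tau\cup\{u\}}$. Hence, $\Delta_\tau f(B(\theta))$ jumps by $\operatorname{sign}(\alpha_\tau(u))\,c_{\tau\cup\{u\}}$ at $\theta_u$.

For $|\theta|$ large, $B(\theta)$ is $B_\tau^+$ or $B_\tau^-$, so $\Delta_\tau f(B(\theta))=0$. Therefore,
$$\sum_{u\in P\setminus\tau}\operatorname{sign}(\alpha_\tau(u))\,c_{\tau\cup\{u\}}=0.\tag{1}$$

The barycentric coordinates of the origin with respect to $\pi_{k-1}\rho$ are $\alpha_{\rho\setminus\{u\}}(0)/\alpha_{\rho\setminus\{u\}}(u)$, for $u\in\rho$. They sum to one, so
$$\operatorname{vol}(\rho)=\sum_{u\in\rho}\alpha_{\rho\setminus\{u\}}(0)\operatorname{sign}(\alpha_{\rho\setminus\{u\}}(u)).$$
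Multiplying (1) by $\alpha_\tau(0)$ and summing over $\tau$ gives the claim. ∎

**Lemma 11 (Skeleton Extension).** *Let $2\le k\le d$. There is a set $S$ of at most $2^{k-1}n_{k-1}$ directions such that every $L$ that agrees with $K$ to level $k-1$ and matches it on $S$ has the same $k$-vertex simplices as $K$.*

*Proof.* For each $k$-vertex simplex $\rho\in K$, fix $v\in\rho$. For each $T\subseteq\rho\setminus\{v\}$, Lemma 4 gives one direction that sees both $B_\rho^+\cup T$ and $B_\rho^+\cup T\cup\{v\}$. Let $S$ consist of these directions.

Apply Lemma 10 to $f=F_L-F_K$. If $\rho\in K$, matching gives $c_\rho=0$, so $\rho\in L$ by Lemma 5. If $\rho\notin K$, then $c_\rho\ge0$, with equality exactly when $\rho\notin L$. All volumes are positive, so every $c_\rho$ is zero. ∎

### 4.3 Proof of Theorem 6

Lemma 3 gives agreement to level zero. Lemma 9 then gives agreement to level one with $2n_0$ more directions. For $1\le j\le\kappa$, we pass from level $j$ to level $j+1$ in the cheaper of two ways.

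- Apply Lemma 11, and then Lemma 9 with $\mathcal C$ the set of $j$-simplices of $K$. This uses at most $2^jn_j+2n_j$ directions.
- Apply Lemma 9 with $\mathcal C$ consisting of the $j$-simplices and the missing $j$-simplices of $K$. This family contains every $j$-simplex of $L$, because the $(j-1)$-skeleta coincide. This uses at most $2\mu_j+2n_j$ directions.

At level $\kappa+1$, we have $K\subseteq L$ and $|K|=|L|$, so $K=L$. This proves the first bound.

For the second, order $P$ and write the missing $j$-simplices as increasing $(j+1)$-tuples. Deleting any one coordinate leaves at most $n_{j-1}$ distinct tuples. The Loomis–Whitney inequality [12] says that the $j$th power of the size of a set of $(j+1)$-tuples is at most the product of the sizes of these $j+1$ projections. Hence, $\mu_j\le n_{j-1}\,n^{1/j}$.

Let $\lambda=\sqrt{\log n}$. If $j\le\lambda$, then $2^jn_j\le2^\lambda n_j$. If $j>\lambda$, then $2\mu_j\le2^{\lambda+1}n_{j-1}$. The sum of the minima is thus at most $3n2^\lambda$. ∎

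## 5 Confirming Many Simplices at Once

In this section, we use the ambient dimension to share directions among simplices.

### 5.1 Directions for Sunflowers

Sets $Y\cup Z_1,\dots,Y\cup Z_p$ form a *sunflower* if $Y,Z_1,\dots,Z_p$ are pairwise disjoint. Erdős and Rado [13] proved that any family of more than $k!(p-1)^k$ sets of size $k$ contains a sunflower with $p$ members. Padding with private elements, we see that any $N$ distinct sets of size at most $k$ contain a sunflower with at least $N^{1/k}/k$ members.

**Lemma 12 (Sunflower Test).** *Let $\tau_j=Y\cup Z_j$, for $1\le j\le p$, be a sunflower of subsets of $P$, each of size at most $k-1$. Let $U\subseteq P$ be nonempty and disjoint from them, with $|U\cup\bigcup_j\tau_j|\le d$.*

1. *There are sets $B_j$ disjoint from $\tau_j\cup U$ such that, for each $T\subseteq U$, some $2^{k-1}$ directions see $B_j\cup T\cup\tau'$ for all $j$ and all $\tau'\subseteq\tau_j$.*
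2. *If $u_j\in U$ and $\tau_j\cup\{u_j\}\in K$ for each $j$, then $2^k$ directions confirm all these simplices. The $u_j$ need not be distinct.*

*Proof.* By general position, some hyperplane meets $P$ exactly in $U\cup\bigcup_j\tau_j$. Let $B$ be the set of vertices below it. By Lemma 4, it suffices to specify orderings of the vertices on the hyperplane.

Call a choice of subsets $Y'\subseteq Y$ and $Z_j'\subseteq Z_j$ a *pattern*. Enumerating the subsets of all the $Z_j$ in parallel, with repetitions if necessary, gives $2^{k-1}$ patterns over which each $Y'\cup Z_j'$ runs through all subsets of $\tau_j$.

For (1), use one ordering per pattern. List $T$, then $Y'$, then the blocks $Z_1,\dots,Z_p$ with $Z_j'$ at the front of block $j$, and then the remaining vertices. Take $B_j=B\cup Z_1\cup\dots\cup Z_{j-1}$.

For (2), renumber so that equal $u_j$ are consecutive, and start from the orderings for $T=\emptyset$. Make two copies of each. In the first, move each $u_j$ to just before its run of blocks. In the second, move it to just after that run. Let $B_j'=B_j\cup\{u_h:h<j,\ u_h\ne u_j\}$. The resulting directions see $B_j'\cup\sigma'$ for every $\sigma'\subseteq\tau_j\cup\{u_j\}$, so Lemma 5 applies. ∎

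**Lemma 13 (Greedy Sunflowers).** *For $2\le k\le d$, any $m$ simplices of $K$ with at most $k$ vertices each can be confirmed with at most $k2^{k+1}(m/d+m^{1-1/k})$ directions.*

*Proof.* Discard members that are proper faces of other members. While $N\ge1$ members remain, take a sunflower of $\min\{\lfloor d/k\rfloor,\lceil N^{1/k}/k\rceil\}$ of them. Each has a vertex lying in none of the others, so Lemma 12(2) confirms them with $2^k$ directions.

At most $2km/d$ rounds remove $\lfloor d/k\rfloor$ members. By concavity, every other round decreases $N^{1-1/k}$ by at least $(1-1/k)/k\ge1/(2k)$. There are thus at most $2km^{1-1/k}$ other rounds. ∎

### 5.2 Saving a Logarithm

In this subsection, $\kappa\ge1$ is fixed, $k=\kappa+1$, and $\dim K\le\kappa<d$. Constants in $O(\cdot)$, $\lesssim$, and $\gtrsim$ may depend on $\kappa$. We use a special case of a coin-weighing theorem of Grebinski and Kucherov [14], whose proof we include in Appendix A.

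**Lemma 14 (Coin Weighing).** *Let $M\ge2$ and $\sqrt M\le w\le M$ be integers, and let $|U|\le M$. There is a family $\mathcal T$ of $O(w\log(2M/w)/\log M)$ subsets of $U$ such that the sums over members of $\mathcal T$ distinguish all nonnegative integer vectors on $U$ of total at most $w$.*

Let $\mathcal R$ be a family of $\kappa$-simplices of $K$, and assume that the directions chosen so far confirm all $\kappa$-simplices outside $\mathcal R$. Given $U$, the *weight* of a $\kappa$-element set $\tau$ disjoint from $U$ is the number of $u\in U$ with $\tau\cup\{u\}\in\mathcal R$.

**Lemma 15 (Weighing a Sunflower).** *In the setting of Lemmas 12 and 14, suppose that each $\tau_j$ has $\kappa$ elements and weight at most $w$. Then $O(w\log(2M/w)/\log M)$ further directions confirm all members of $\mathcal R$ of the form $\tau_j\cup\{u\}$ with $u\in U$.*

*Proof.* Choose $\lceil\log M\rceil$ bipartitions of $U$ that together separate every pair of elements. Apply Lemma 12(1) to both sides of each bipartition, to $\emptyset$ and $U$, and to every member of $\mathcal T$. The number of directions is as claimed, since $\log M=O(w/\log M)$.

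Fix $j$ and a matching complex $L$ on $P$, and put $G_L(T)=\Delta_{\tau_j}F_L(B_j\cup T)$. Then $G_L=G_K$ on all the chosen sets. By Lemma 5,
$$G_L(T)=\sum_{T'\subseteq T}g_L(T'),$$
where $g_L(T')$ counts the $\sigma\in L$ with $\tau_j\subseteq\sigma\subseteq\tau_j\cup B_j\cup U$ and $\sigma\cap U=T'$.

The quantity $G_L(U)+G_L(\emptyset)-G_L(T)-G_L(U\setminus T)$ is the sum of $g_L(T')$ over the sets $T'$ meeting both $T$ and $U\setminus T$. The corresponding quantity for $K$ is zero, because $\dim K\le\kappa$. The bipartitions therefore force $g_L(T')=0$ whenever $|T'|\ge2$.

Now subtract one from both $g_K(\{u\})$ and $g_L(\{u\})$ whenever $\tau_j\cup\{u\}\in K\setminus\mathcal R$. These simplices are already confirmed, so both vectors remain nonnegative. They have the same total, which is at most $w$, and the same sums over $\mathcal T$. By Lemma 14, they are equal. Thus, $\tau_j\cup\{u\}\in\mathcal R$ implies $g_L(\{u\})>0$, and so $\tau_j\cup\{u\}\in L$. ∎

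**Lemma 16 (One Round).** *If $|\mathcal R|=t^k$ with $t\ge2$, then for some $x\ge1$ we can confirm $x$ members of $\mathcal R$ with $O(x/\min\{d,t\log t\})$ further directions.*

*Proof.* If $d<2\kappa$, confirm a single simplex. So assume $d\ge2\kappa$.

*Step 1: choosing a subfamily.* Repeatedly select a vertex of maximum degree in what remains of $\mathcal R$, and remove the members containing it. Let $D_1\ge D_2\ge\cdots$ be the numbers removed, extended by zeros. Put $t_0=\lceil t\rceil$.

If $D_1+\dots+D_{t_0}\ge t^k/2$, let $M=t_0$, and let $\mathcal R'$ consist of the members removed in steps $1,\dots,M$. Otherwise, choose $M\ge t_0$ maximizing $M^2D_M$, and let $\mathcal R'$ consist of the members removed in steps $\lceil M/2\rceil,\dots,M$. In this second case,
$$t^k/2\le\sum_{r>t_0}D_r\le M^2D_M/t\qquad\text{and}\qquad|\mathcal R'|\ge MD_M/2.$$

Write $b=M/t\ge1$. In both cases, $|\mathcal R'|\ge t^k/(4b)$. If $b>2$, we are in the second case and $\lceil M/2\rceil\ge t_0$. Every vertex then has degree in $\mathcal R'$ at most
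$$D_{\lceil M/2\rceil}\le4D_M\le8|\mathcal R'|/M.\tag{2}$$

It follows that $\mathcal R$ contains a sunflower with $\gtrsim M$ members. For $b\le2$, use the Erdős–Rado bound. For $b>2$, take a maximal pairwise disjoint subfamily of $\mathcal R'$ and use (2). If $M>d/2$, we are done by applying Lemma 12(2) to as many of these members as possible, up to $\lfloor d/k\rfloor$. So assume $M\le d/2$.

*Step 2: finding a sunflower of faces.* Consider the vertices selected in the steps defining $\mathcal R'$. A uniformly random subset of them meets a given member of $\mathcal R'$ in exactly one vertex with probability at least $2^{-k}$. Fix a subset $U$ for which the family $\mathcal R''$ of such members has size at least $2^{-k}|\mathcal R'|$. Note that $|U|\le M$.

Each member of $\mathcal R''$ has the form $\tau\cup\{u\}$, with $u\in U$ and $\tau\cap U=\emptyset$. For such a $\tau$, every $\tau\cup\{u'\}\in\mathcal R$ with $u'\in U$ also lies in $\mathcal R''$, since it avoids the vertices selected before the steps defining $\mathcal R'$. So the weights of these sets $\tau$ sum to $|\mathcal R''|$.

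For $i\ge1$, let $\mathcal Q_i$ consist of those with weight in $(M2^{-i},M2^{1-i}]$. Since $\sum_i1/(2i^2)<1$, we can fix $i$ such that $\mathcal Q_i$ has total weight at least $|\mathcal R''|/(2i^2)$. We claim that $\mathcal Q_i$ contains a sunflower with $\gtrsim ti$ members.

- If $b\le2i^3$, then $|\mathcal Q_i|\gtrsim t^\kappa2^i/(b^2i^2)\gtrsim t^\kappa2^i/i^8\gtrsim(ti)^\kappa$. The Erdős–Rado bound gives the claim.
- If $b>2i^3$, take a maximal pairwise disjoint subfamily of $\mathcal Q_i$. Its vertices meet $\gtrsim|\mathcal R'|/i^2$ members of $\mathcal R'$. By (2), it has $\gtrsim M/i^2\ge ti$ members.

Trim this sunflower to at most $\lfloor d/(2\kappa)\rfloor$ members. It then has $p\gtrsim\min\{d,ti\}$ members, and together with $U$ it uses at most $d$ vertices.

*Step 3: confirming.* Let $w=\lfloor M2^{1-i}\rfloor$. Then $w>M2^{-i}$, and all weights in the sunflower lie in $(w/2,w]$.

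If $w<\sqrt M$, then $i>\frac12\log M\ge\frac12\log t$. Lemma 12(2) confirms $p\gtrsim\min\{d,t\log t\}$ members of $\mathcal R$ with $2^k$ directions.

If $w\ge\sqrt M$, then $i\lesssim\log M$ and $\log(2M/w)\le i+1$. Lemma 15 confirms at least $pw/2$ members with $O(wi/\log M)$ directions. The number confirmed per direction is $\gtrsim p\log M/i\gtrsim\min\{d,t\log t\}$. ∎

## 6 Lower Bounds for Faithful Discretizations

Because the VPD determines the other two descriptors, it suffices to prove lower bounds for VPDs.

### 6.1 Complexes Whose Diagrams Depend Only on Counts

Color a vertex set with $k\ge2$ colors. A *transversal* is a set with exactly one vertex of each color. Let $J$ consist of all nonempty sets of at most $k$ vertices that are not transversals. For each family $E$ of transversals, $K_E=J\cup E$ is a complex.

**Lemma 17 (Counts Determine Diagrams).** *Fix a direction $s$ and a list of the vertices by non-decreasing height. If every initial segment contains equally many members of $E$ and of $E'$, then $K_E$ and $K_{E'}$ have the same VPD in direction $s$.*

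*Proof.* Filter by position in the list. The VPD for $s$ is obtained from the VPD of this filtration by replacing positions with heights. Consider the subcomplex of $K_E$ induced on a nonempty initial segment $A$. It has a complete $(k-2)$-skeleton, so its reduced homology vanishes below degree $k-2$. If $A$ misses a color, the $(k-1)$-skeleton is complete, and degree $k-2$ vanishes too.

Otherwise, choose a transversal $\rho\subseteq A$. Let $\widehat J$ be the complex of all nonempty subsets of $A$ that miss a color. Its $(k-1)$-skeleton is the induced complex $J[A]$. Sending each vertex to the vertex of $\rho$ with the same color retracts $\widehat J$ onto $\partial\rho$. This map is contiguous to the identity, so it is a homotopy equivalence. Hence, $\widetilde H_{k-2}(J[A])$ has rank one and is generated by the boundary of any transversal in $A$.

Degree $k-2$ therefore has at most one bar in reduced homology. It begins when all colors are present and ends when the first member of $E$ appears. In degree $k-1$, there are no deaths, and the births are determined by the Euler characteristic. The counts thus determine all off-diagonal points.

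Finally, the number of $j$-simplices at a position is the number of degree-$j$ births plus the number of degree-$(j-1)$ deaths there. This determines the diagonal points by induction on $j$. ∎

Now suppose that color $j$ consists of two vertices, $y_j$ and $y_j'$. Split the transversals into $E_0$ and $E_1$ by the parity of the number of primed vertices. This is the standard smallest null design [16].

**Corollary 18 (Parity Pairs).** *If one color class lies strictly below another in direction $s$, then $K_{E_0}$ and $K_{E_1}$ have the same VPD in direction $s$.*

*Proof.* An initial segment containing a transversal contains both vertices of the lower class. Exchanging these two vertices is a bijection between its even and its odd transversals. ∎

### 6.2 Three Obstructions

**Lemma 19 (Lower Bounds).** *For $2\le k\le\kappa+1$,*
$$\Gamma(n,d,\kappa)\ge\max\left\{d,\ \frac{\lfloor n/8\rfloor}{d-1},\ \frac{n^{1-1/k}}{k(2e)^k\log n}\right\}.$$

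*Proof.* Fewer than $d$ directions cannot detect a translation perpendicular to all of them. This gives the first bound.

For the second, we use many thin components, in the spirit of [8, 9]. Let $q=\lfloor n/8\rfloor$, and choose unit vectors $z_1,\dots,z_q$, any $d$ of which are linearly independent. By compactness, there is $\varepsilon>0$ such that each direction $s$ satisfies $|s\cdot z_j|\le\varepsilon$ for at most $d-1$ indices $j$.

For each $j$, take a copy of $K_{E_0}$ with two colors. This is a four-cycle, so it has eight simplices. Place one color class within $\varepsilon/2$ of the origin and the other within $\varepsilon/2$ of $z_j$, with all vertices distinct and in general position. By Corollary 18, replacing the $j$th copy by $K_{E_1}$ can change the VPD of the union only when $|s\cdot z_j|\le\varepsilon$. A faithful set must detect all $q$ replacements, so it has at least $q/(d-1)$ directions.

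The third bound is a counting argument. It is trivial if $n<e^k$. Otherwise, take $q=\lfloor n^{1/k}/e\rfloor\ge n^{1/k}/(2e)$ vertices of each of $k$ colors, in general position. Each of the $2^{q^k}$ complexes $K_E$ has at most $(eq)^k\le n$ simplices, so it has a faithful set of size $\Gamma=\Gamma(n,d,\kappa)$.

For each direction in this set, record a list of the $kq$ vertices by non-decreasing height, together with the number of members of $E$ in each initial segment. There are at most $n^{2kq\Gamma}$ possible records. By Lemma 17 and faithfulness, different families $E$ have different records. Hence, $q^k\le2kq\Gamma\log n$, which gives the bound. ∎

The same complexes show that the hypothesis $\dim K<d$, made both in [6] and here, is needed. Graphs with collinear vertices, which correspond to $d=1$, are studied in [10].

**Proposition 20 (Full Dimension).** *For every $d\ge1$, there are two distinct $d$-dimensional complexes GP-immersed in $\mathbb R^d$ with the same VPD in every direction.*

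*Proof.* Fix $d+1$ affinely independent points. By compactness, there is $\varepsilon>0$ such that, in every direction, two of them differ in height by more than $\varepsilon$. Place a two-vertex color class within $\varepsilon/2$ of each point, in general position, and apply Corollary 18. ∎

### 6.3 Proof of Theorem 7

*Part 1.* Let $k=\kappa+1$. The lower bound follows from Lemma 19. For the upper bound, by Lemma 3, it suffices to confirm all simplices of positive dimension. If $\kappa\ge2$, Lemma 13 confirms those of dimension less than $\kappa$ with $O(n/d+n^{1-1/\kappa})=O(\Phi)$ directions.

For the $\kappa$-simplices, apply Lemma 16 until fewer than $2^k$ remain, and confirm the rest individually. A round that begins with $N$ simplices uses $O\big(1/d+1/(N^{1/k}\log(N+1))\big)$ directions per confirmed simplex. This expression decreases in $N$, so the total over all rounds is
$$O\left(\frac nd+\sum_{N=1}^n\frac1{N^{1/k}\log(N+1)}\right)=O\left(\frac nd+\frac{n^{1-1/k}}{\log n}\right).$$

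*Part 2.* Let $\lambda=\sqrt{\log n}\ge1$, so that $\log n=2^{O(\lambda)}$. If $\kappa\le\lambda$, the upper bound follows from Lemmas 3 and 13. If $\kappa>\lambda$, then $n\le2^\lambda n^{\kappa/(\kappa+1)}$, and it follows from Theorem 6.

For the lower bound, apply Lemma 19 with $k=\min\{\kappa,\lfloor\lambda\rfloor\}+1$. For this choice, $k(2e)^k=2^{O(\lambda)}$ and $n^{1-1/k}\ge2^{-\lambda}n^{\kappa/(\kappa+1)}$. ∎

## 7 Discussion

We have determined the order of the worst-case size of a faithful set for complexes of any fixed dimension, and shown that $d+n^{1+o(1)}$ directions suffice in every dimension below $d$. The upper bounds use only the number of simplices below each height, while the lower bounds hold for full VPDs. For fixed $\kappa$, the dimensions and pairings of events therefore save at most a constant factor in the worst case, although they can help for individual complexes [8].

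One gap remains. When $\kappa$ grows with $n$, our bounds differ by a factor of $2^{O(\sqrt{\log n})}$, and we have neither proved nor disproved that $O(d+n)$ directions suffice with an absolute constant. As in [6], our directions are chosen with knowledge of $K$. We have not analyzed the time needed to compute them, nor the adaptive problem in which $K$ is unknown.

## Appendix A Proof of the Coin Weighing Lemma

Choose $q$ independent, uniformly random subsets of $U$. Let $x\ne0$ be the difference of two nonnegative integer vectors of total at most $w$, and suppose that $x$ has $r$ nonzero entries. By the Erdős–Littlewood–Offord inequality [15], its sum over a random subset is zero with probability at most
$$\binom r{\lfloor r/2\rfloor}2^{-r}\le\min\{1/2,\ r^{-1/2}\}.$$

At most $(3M^2)^{\sqrt w}$ differences have $r\le\sqrt w$, and there are at most $\binom{M+w}w^2\le(2eM/w)^{2w}$ differences in all. The expected number of undetected differences is therefore at most
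$$(3M^2)^{\sqrt w}\,2^{-q}+(2eM/w)^{2w}\,w^{-q/4}.$$
Because $w\ge\sqrt M$, we have $\log w\ge\frac12\log M$ and $\sqrt w\log M=O(w/\log M)$. The expectation is thus less than one for some $q=O(w\log(2M/w)/\log M)$, so a suitable family exists. ∎
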